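\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SOP}{SOP}
\DeclareMathOperator{\NSOP}{NSOP}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\univ}{univ}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}

\title{$\SOP_1$ and the Non-Existence of Universal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that $\SOP_1$ (equivalently $\TP_1$, equivalently $\SOP_3$) is an obstruction to the existence of universal models. If $\kappa$ and $\nu\geq\kappa^{++}$ are regular and $\lambda=\nu^{++}<2^\kappa$, then every jointly universal family of models of size $\lambda$ of a theory with $\SOP_1$ has at least $2^\kappa$ members. In particular, if $2^{\aleph_0}>\aleph_4$ then no countable theory with $\SOP_1$ has a universal model in $\aleph_4$. Results of this kind were known for the strict order property (Kojman and Shelah) and for $\SOP_4$ (Shelah). The obstruction lies in the order types of chains of a single formula, and we show that in this form it characterizes $\SOP_1$.
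\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A combinatorial property of formulas earns its place in classification theory by accounting for the behavior of models. For unstable theories, one of Shelah's main test problems is the existence of universal models (see \cite{Sh21} for a survey). Given a complete theory $T$ and an infinite cardinal $\lambda\geq|T|$, let $\univ(T,\lambda)$ be the least size of a family of models of $T$ of cardinality $\lambda$ such that every model of $T$ of cardinality $\lambda$ embeds elementarily into one of them. Under GCH this number is $1$ whenever $\lambda>|T|+\aleph_0$. The problem is to identify the theories for which a large failure of GCH is enough to make it large.

Kojman and Shelah used club guessing to show that linear orders, and all countable theories with the strict order property, have no universal model in a regular $\lambda$ with $\aleph_1<\lambda<2^{\aleph_0}$ \cite{KS}. The random graph, on the other hand, can have a universal model in such a cardinal \cite{Sh90}. Looking for the boundary, Shelah introduced the properties $\SOP_n$ for $n\geq 3$ and extended the non-existence theorem to $\SOP_4$ \cite{Sh96}. The case of $\SOP_3$ was left open, and there was reason to expect it to be different: D\v{z}amonja and Shelah showed that triangle-free graphs, the standard example with $\SOP_3$ but not $\SOP_4$, consistently have a small universal family in $\kappa^+$ while $2^\kappa$ is large \cite{DS2}. Later non-existence results below $\SOP_4$ rest on other configurations, the oak and olive properties \cite{DS3,Sh16}.

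In the meantime, $\SOP_3$ has turned out to mark the limit of a structure theory. The tree properties $\SOP_1$ and $\SOP_2$ were defined in \cite{DS1}. Chernikov and Ramsey characterized $\NSOP_1$ by independent amalgamation of types \cite{CR}, which led to the theory of Kim-independence \cite{KR}. Mutchnik proved that $\SOP_1$ and $\SOP_2$ are equivalent \cite{Mu1}, and Chernikov that $\SOP_2$ and $\SOP_3$ are \cite{Ch}.

Here we show that the non-existence of universal models reaches all the way down to this line. After recalling the necessary set theory in Section \ref{sec:prelim}, we prove in Section \ref{sec:chains} a theorem of pure combinatorics: if $\kappa$ and $\nu\geq\kappa^{++}$ are regular and $\nu^{++}<2^\kappa$, then it takes at least $2^\kappa$ digraphs of size $\nu^{++}$ without directed triangles to contain all linear orders of that size as chains. In Section \ref{sec:univ} we deduce that $\univ(T,\nu^{++})\geq 2^\kappa$ for every $T$ with $\SOP_1$ of size at most $\nu^{++}$. The bound passes to any $\lambda\geq|T|$ with $\kappa^{+4}\leq\lambda<2^\kappa$ that satisfies a covering condition; for regular $\lambda$ this condition can fail only if $0^\sharp$ exists. Thus the range of cardinals is somewhat smaller than the one known for $\SOP_4$, which begins at $\kappa^{++}$.

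As in \cite{KS}, we code subsets of $\kappa$ into linear orders and recover them from invariants computed along a club guessing sequence. The invariants of \cite{KS} and \cite{Sh96} depend on transitivity or on the absence of $4$-cycles. The new ingredient that replaces these is a pair of filtrations of different lengths, which bound the two quantifiers in the definition of the invariant in incomparable ways.

In Section \ref{sec:nsop1} we show that $\SOP_1$ is exactly the scope of this obstruction. In Shelah's model with a universal graph in $\aleph_4<2^{\aleph_0}$, a countable theory is $\NSOP_1$ if and only if each formula with an infinite chain has chains of all order types of size $\aleph_4$ inside a single model of that size. We do not determine whether every $\NSOP_1$ theory can have a fully universal model there. Section \ref{sec:examples} gives examples.

\section{Preliminaries on ladder systems}\label{sec:prelim}

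Throughout, $\kappa<\nu$ are infinite regular cardinals. Nothing in this section is new.

\begin{defn}
Let $\mathcal C$ be a family of at most $\nu$ subsets of $\nu$, each of order type $\kappa$.
\begin{enumerate}
\item $\mathcal C$ is \emph{tight} if $|\{C\cap\alpha:\alpha\in C\in\mathcal C\}|<\nu$ for every $\alpha<\nu$.
\item $\mathcal C$ \emph{guesses clubs} if every club of $\nu$ includes a member of $\mathcal C$.
\item A \emph{tight $(\kappa,\nu)$-ladder system} is a tight family $(e_\delta)_{\delta\in S}$, where $S\subseteq\nu$ is stationary and each $e_\delta$ is a cofinal subset of $\delta$ of order type $\kappa$.
\end{enumerate}
\end{defn}

We need Shelah's theorem on the existence of stationary approachable sets.

\begin{fact}\cite[\S1]{Sh93}\label{approach}
If $\kappa^+<\nu$, then there are a stationary $S\subseteq\nu$ and a sequence $(a_\xi)_{\xi<\nu}$ of subsets of $\nu$ such that every $\delta\in S$ has a cofinal subset of order type $\kappa$ whose proper initial segments all belong to $\{a_\xi:\xi<\delta\}$.
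\end{fact}

Part (2) of the next lemma is Shelah's club guessing \cite[Chapter III]{Sh94}. We give the argument in order to keep track of tightness.

\begin{lem}\label{ladders}
Suppose $\kappa^+<\nu$.
\begin{enumerate}
\item There is a tight $(\kappa,\nu)$-ladder system.
\item There is a tight family of subsets of $\nu$ of order type $\kappa$ which guesses clubs.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\delta\in S$ fix a cofinal subset as in Fact \ref{approach}, and for $i<\kappa$ let $\xi_i<\delta$ be the least index of its initial segment of order type $i$. Let $\varepsilon_i$ be the least ordinal greater than $\xi_i$, $\sup a_{\xi_i}$ and all $\varepsilon_j$ with $j<i$. Then $e_\delta=\{\varepsilon_i:i<\kappa\}$ is a cofinal subset of $\delta$. The set $e_\delta\cap\varepsilon_i$ is determined by the ordinal $\xi_i<\varepsilon_i$, so the system is tight.

(2) Take $(e_\delta)_{\delta\in S}$ from (1). For a club $E\subseteq\nu$ and a limit point $\delta\in S$ of $E$, put
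\[
e^E_\delta=\{\sup(E\cap\beta):\beta\in e_\delta,\ E\cap\beta\neq\emptyset\}.
\]
This is a subset of $E$ of order type $\kappa$. Let $\mathcal C_E$ be the family of these sets. If $\alpha\in e_\delta^E$ and $\beta$ is the least element of $e_\delta$ giving rise to $\alpha$, then $\beta\leq\min(E\setminus(\alpha+1))$ and $e_\delta\cap\beta$ determines $e^E_\delta\cap\alpha$. Hence $\mathcal C_E$ is tight.

If no $\mathcal C_E$ guesses clubs, choose decreasing clubs $(E_\zeta)_{\zeta<\kappa^+}$ so that $E_{\zeta+1}$ includes no member of $\mathcal C_{E_\zeta}$. Their intersection is a club, so it has a limit point $\delta\in S$. For each of the $\kappa$ ordinals $\beta\in e_\delta$, the set $E_\zeta\cap\beta$ is either eventually empty or has an eventually constant supremum. So for large $\zeta$ we get $e_\delta^{E_\zeta}=e_\delta^{E_{\zeta+1}}\subseteq E_{\zeta+1}$, a contradiction.
\end{proof}

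\begin{rem}\label{square}
If $(c_\delta)_{\delta<\nu^+}$ is a $\square_\nu$-sequence, then the sets of limit points of $c_\delta$ below $\delta$, for $\cf(\delta)=\nu$, form a tight $(\nu,\nu^+)$-ladder system.
\end{rem}

For infinite $\mu\leq\lambda$, we write $\cf([\lambda]^\mu)$ for the least size of a family of subsets of $\lambda$ of cardinality $\mu$ such that every subset of $\lambda$ of cardinality at most $\mu$ is included in one of them.

\begin{obs}\label{cover}
\begin{enumerate}
\item $\cf([\mu^{+n}]^\mu)\leq\mu^{+n}$ for all $n<\omega$.
\item If $0^\sharp$ does not exist, $\mu$ is uncountable and $\lambda>\mu$ is regular, then $\cf([\lambda]^\mu)\leq\lambda$.
\end{enumerate}
\end{obs}

\begin{proof}
A subset of size $\mu$ of a regular $\lambda>\mu$ is bounded, and (1) follows by induction. In (2), Jensen's covering theorem \cite[Chapter 18]{Jech} puts such a set inside a bounded constructible subset of $\lambda$ of size $\mu$, and all of these lie in $L_\lambda$.
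\end{proof}

\section{Chains in triangle-free digraphs}\label{sec:chains}

\begin{defn}
A \emph{digraph} is a set $V$ with a binary relation $R$.
\begin{enumerate}
\item It is \emph{triangle-free} if there are no $x,y,z\in V$, distinct or not, with $R(x,y)$, $R(y,z)$ and $R(z,x)$.
\item If $I$ is a linear order, a \emph{chain of type $I$} is a map $f:I\to V$ such that $R(f(s),f(t))$ whenever $s<t$.
\end{enumerate}
\end{defn}

In this section we assume that
\begin{equation}\label{hyp}
\kappa^+<\nu,\quad\text{and either }\theta=\nu^{++},\text{ or }\theta=\nu^+\text{ and }\square_\nu\text{ holds.}\tag{$*$}
\end{equation}
Using Section \ref{sec:prelim}, we fix the following objects.
\begin{itemize}
\item A tight family $\mathcal C$ of subsets of $\nu$ of order type $\kappa$ which guesses clubs. We list each $C\in\mathcal C$ in increasing order, three elements at a time:
\[
\alpha^C_0<\beta^C_0<\gamma^C_0<\alpha^C_1<\dots<\alpha^C_i<\beta^C_i<\gamma^C_i<\alpha^C_{i+1}<\dots\qquad(i<\kappa).
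\]
\item A tight $(\nu,\theta)$-ladder system $(e_\delta)_{\delta\in S}$. We write $\eta_\delta:\nu\to\delta$ for the increasing enumeration of $e_\delta$.
\item A family $\mathcal X$ of at most $\theta$ subsets of $\theta$ of size $\nu$ such that every subset of $\theta$ of size at most $\nu$ is included in one of them. We enumerate each $X\in\mathcal X$ in order type $\nu$ and write $X_\alpha$ for the set of the first $\alpha$ terms.
\end{itemize}

\subsection{The linear orders}

Order $\theta\times\nu$ lexicographically and add a greatest element $\infty$. The functions from $\nu$ to $(\theta\times\nu)\cup\{\infty\}$ are linearly ordered by comparing values at the first place of disagreement.

\begin{defn}
Let $A\subseteq\kappa$. For $C\in\mathcal C$ define $m_C:\nu\to\nu$ by $m_C(\alpha^C_i)=\gamma^C_i$ for $i\in A$, and $m_C(j)=0$ for all other $j$. For $\delta\in S$, $C\in\mathcal C$ and $i<\kappa$ define functions on $\nu$ by
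\[
w_{\delta,C}(j)=\begin{cases}(\eta_\delta(j),m_C(j))&\text{if }j<\sup C,\\ \infty&\text{otherwise,}\end{cases}
\]
\[
l_{\delta,C,i}(j)=\begin{cases}(\eta_\delta(j),m_C(j))&\text{if }j<\alpha^C_i,\\ (\eta_\delta(j),0)&\text{otherwise.}\end{cases}
\]
Let $I_A$ be the linear order consisting of all these functions. It has size at most $\theta$.
\end{defn}

A \emph{stem} is a pair $t=(\alpha^C_i,C\cap\alpha^C_i)$ with $C\in\mathcal C$ and $i<\kappa$. We call $\alpha^C_i$ its \emph{height} and say that $C$ \emph{passes through} $t$. By tightness and the regularity of $\nu$, for each $\beta<\nu$ there are fewer than $\nu$ stems of height at most $\beta$. The stem determines $i$ and the restriction of $m_C$ to $\alpha^C_i$, so we may write $l_{\delta,t}$ for $l_{\delta,C,i}$.

\begin{lem}\label{order}
Let $\delta\in S$, $C\in\mathcal C$, $i<\kappa$ and $t=(\alpha^C_i,C\cap\alpha^C_i)$.
\begin{enumerate}
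\item $l_{\delta,t}<w_{\delta,C}$.
\item If $i\in A$, $C'$ passes through $t$ and $\sup C'<\gamma^C_i$, then $w_{\delta,C'}<w_{\delta,C}$.
\item If $i\notin A$, $s\in I_A$, $l_{\delta,t}<s$, and $s$ first differs from $l_{\delta,t}$ below $\alpha^C_{i+1}$, then $w_{\delta,C}<s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $l_{\delta,t}(j)\leq w_{\delta,C}(j)$ for all $j$, with strict inequality at $j=\sup C$.

(2) The two functions agree below $\alpha=\alpha^C_i=\alpha_i^{C'}$. Their values at $\alpha$ are $(\eta_\delta(\alpha),\gamma^{C'}_i)<(\eta_\delta(\alpha),\gamma^C_i)$.

(3) Since $i\notin A$, the function $m_C$ vanishes on $[\alpha^C_i,\alpha^C_{i+1})$. So $w_{\delta,C}$ agrees with $l_{\delta,t}$ below $\alpha^C_{i+1}$, and therefore compares with $s$ in the same way.
\end{proof}

\subsection{The invariants}

Fix a triangle-free digraph $(\theta,R)$.

\begin{defn}
For $\delta\in S$, $X\in\mathcal X$, $C\in\mathcal C$ and $y<\theta$, let $\inv(\delta,X,C,y)$ be the set of $i<\kappa$ with the following property:
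\begin{quote}
for every $u\in X_{\beta^C_i}$ with $R(u,y)$ there is $x\in X_{\gamma^C_i}\cap\delta$ with $R(u,x)$ and $R(x,y)$.
\end{quote}
\end{defn}

Note that $x$ has to lie below $\delta$, while $u$ does not. The purpose of this is to control vertices $x$ outside a given chain. Such a vertex may sit immediately above an element $l$ of the chain, in the sense that $l$ is the last element of the chain with an edge to $x$. The next lemma finds $\delta$ for which no vertex below $\delta$ sits immediately above any $l_{\delta,t}$, although the vertices corresponding to the $w_{\delta,C}$ all lie below $\delta$.

Suppose that $f:I_A\to\theta$ is a chain. For $x<\theta$ put
\[
P(x)=\{s\in I_A:R(f(s),x)\}.
\]

\begin{lem}\label{outer}
There is $\delta\in S$ such that
\begin{enumerate}
\item $f(w_{\delta,C})<\delta$ for all $C\in\mathcal C$;
\item for all $x<\delta$ and all stems $t$, $l_{\delta,t}$ is not the greatest element of $P(x)$.
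\end{enumerate}
\end{lem}

\begin{proof}
For $\xi<\theta$ let
\[
W_\xi=\{w_{\delta,C}:\delta\in S,\ C\in\mathcal C,\ \eta_\delta(\sup C)=\xi\}.
\]
A function $w_{\delta,C}$ in this set is determined by $C$ and $e_\delta\cap\xi$, and $\xi\in e_\delta$. As the ladder system is tight and $|\mathcal C|<\theta$, we get $|W_\xi|<\theta$. So $f[W_\xi]$ is bounded in $\theta$.

Next, $\delta$ can be recovered from $l_{\delta,t}$ as the supremum of the first coordinates of its values. We may therefore define $g:\theta\to\theta$ by $g(x)=\delta$ if $P(x)$ has a greatest element of the form $l_{\delta,t}$, and $g(x)=0$ otherwise.

Since $S$ is stationary, there is $\delta\in S$ such that $f[W_\xi]\subseteq\delta$ and $g(\xi)<\delta$ for all $\xi<\delta$. The first condition gives (1), because $\eta_\delta(\sup C)<\delta$. The second gives (2).
\end{proof}

\begin{prop}\label{recover}
If $(\theta,R)$ has a chain of type $I_A$, then $A=\inv(\delta,X,C,y)$ for some $\delta\in S$, $X\in\mathcal X$, $C\in\mathcal C$ and $y<\theta$.
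\end{prop}

\begin{proof}
Let $f$ be the chain and fix $\delta$ as in Lemma \ref{outer}. We drop $\delta$ from the notation and write $w_C$ and $l_t$. There are at most $\nu$ of these elements, so some $X\in\mathcal X$ contains all their images under $f$.

For each $\beta<\nu$ choose $h(\beta)<\nu$ so that the following hold for every stem $t$ of height at most $\beta$.
\begin{enumerate}
\item[(a)] $f(l_t)\in X_{h(\beta)}$.
\item[(b)] If $u\in X_\beta$ and $R(u,f(w_{C'}))$ for some $C'\in\mathcal C$ passing through $t$, then there is such a $C'$ with $\sup C'<h(\beta)$ and $f(w_{C'})\in X_{h(\beta)}$.
\item[(c)] If $x\in X_\beta\cap\delta$ and $l_t\in P(x)$, then there is $s\in P(x)$ such that $l_t<s$ and $s$ first differs from $l_t$ below $h(\beta)$.
\end{enumerate}
Each individual requirement is met by all large enough values of $h(\beta)$. For (a) and (b) this is by the choice of $X$, and for (c) it is by Lemma \ref{outer}(2). There are fewer than $\nu$ requirements for a given $\beta$, so $h(\beta)$ exists.

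The ordinals closed under $h$ form a club of $\nu$. Let $C\in\mathcal C$ be included in it, and let $y=f(w_C)$. Omitting the superscript $C$, we have
\[
h(\alpha_i)<\beta_i,\qquad h(\beta_i)<\gamma_i,\qquad h(\gamma_i)<\alpha_{i+1}\qquad(i<\kappa).
\]
Fix $i<\kappa$ and let $t=(\alpha_i,C\cap\alpha_i)$.

\textbf{Case 1.} $i\in A$.

Suppose $u\in X_{\beta_i}$ and $R(u,y)$. Then $C$ itself witnesses the hypothesis of (b) for $\beta=\beta_i$. So there is $C'$ passing through $t$ such that $\sup C'<\gamma_i$ and the vertex $x=f(w_{C'})$ lies in $X_{\gamma_i}$ and satisfies $R(u,x)$. By Lemma \ref{outer}(1), $x<\delta$. By Lemma \ref{order}(2), $w_{C'}<w_C$, and so $R(x,y)$. Hence $i\in\inv(\delta,X,C,y)$.

\textbf{Case 2.} $i\notin A$.

Let $u=f(l_t)$. Then $u\in X_{\beta_i}$ by (a) for $\beta=\alpha_i$, and $R(u,y)$ by Lemma \ref{order}(1). Suppose there were $x\in X_{\gamma_i}\cap\delta$ with $R(u,x)$ and $R(x,y)$. Then $l_t\in P(x)$. By (c) for $\beta=\gamma_i$, there is $s\in P(x)$ which is greater than $l_t$ and first differs from it below $\alpha_{i+1}$. By Lemma \ref{order}(3), $w_C<s$. We now have
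\[
R(y,f(s)),\qquad R(f(s),x),\qquad R(x,y),
\]
which is impossible in a triangle-free digraph. Hence $i\notin\inv(\delta,X,C,y)$.
\end{proof}

The invariants are defined without reference to $A$ or $f$, and there are only $\theta$ quadruples $(\delta,X,C,y)$. This gives the main result of the section.

\begin{thm}\label{digraphs}
Assume \eqref{hyp}. There are linear orders $(I_A)_{A\subseteq\kappa}$ of size at most $\theta$ such that any triangle-free digraph of size $\theta$ has a chain of type $I_A$ for at most $\theta$ sets $A$. \qed
\end{thm}

\section{$\SOP_1$ and universal models}\label{sec:univ}

From now on $T$ is a complete theory with monster model $\mathbb M$. A formula $R(x,y)$, where $x$ and $y$ are finite tuples of variables of the same sorts, defines a digraph on the $x$-tuples of each model. We say that $R$ \emph{has an infinite chain} if it has a chain of type $\omega$ in $\mathbb M$.

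\begin{defn}
\begin{enumerate}
\item \cite{DS1} $T$ has $\SOP_1$ if there are a formula $\varphi(x;y)$ and tuples $(a_\sigma)_{\sigma\in2^{<\omega}}$ such that $\{\varphi(x;a_{\rho|n}):n<\omega\}$ is consistent for each $\rho\in 2^\omega$, while $\varphi(x;a_{\sigma\frown1})\wedge\varphi(x;a_\tau)$ is inconsistent whenever $\tau$ extends $\sigma\frown0$.
\item \cite{Sh96} $T$ has $\SOP_3$ if some formula $R(x,y)$ has an infinite chain and defines a triangle-free digraph.
\end{enumerate}
\end{defn}

\begin{fact}\cite{DS1,Mu1,Ch}\label{equiv}
$T$ has $\SOP_1$ if and only if it has $\SOP_3$.
\end{fact}

This fact is used only to translate. Our proofs concern $\SOP_3$ directly.

\begin{defn}
Let $R(x,y)$ have an infinite chain and let $\lambda\geq|T|$ be infinite. We write $\ch(R,\lambda)$ for the least size of a family of models of $T$ of cardinality $\lambda$ such that, for every linear order $I$ of size at most $\lambda$, one of them contains an $R$-chain of type $I$.
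\end{defn}

By compactness and L\"owenheim--Skolem, each such $I$ is the type of an $R$-chain in some model of size $\lambda$, and elementary embeddings preserve chains. Hence $\ch(R,\lambda)\leq\univ(T,\lambda)$.

\begin{thm}\label{main}
Suppose that $T$ has $\SOP_1$, and let $R$ witness $\SOP_3$. Let $\kappa,\nu,\theta$ be as in \eqref{hyp}, and let $\lambda\geq\theta+|T|$ satisfy $\lambda+\cf([\lambda]^\theta)<2^\kappa$. Then
\[
\univ(T,\lambda)\geq\ch(R,\lambda)\geq2^\kappa.
\]
\end{thm}

\begin{proof}
Let $\mathcal U$ be a family of models witnessing $\ch(R,\lambda)$. Each $M\in\mathcal U$ has $\lambda$ many $x$-tuples. Fix $\cf([\lambda]^\theta)$ sets of $x$-tuples of $M$, each of size $\theta$, such that every set of at most $\theta$ tuples is included in one of them. The restriction of $R$ to each of these sets is a triangle-free digraph of size $\theta$, and every $I_A$ is the type of a chain in one of the digraphs so obtained. By Theorem \ref{digraphs},
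\[
2^\kappa\leq|\mathcal U|\cdot\cf([\lambda]^\theta)\cdot\theta.
\]
The last two factors are smaller than $2^\kappa$, so $|\mathcal U|\geq2^\kappa$.
\end{proof}

\begin{cor}\label{cases}
Suppose that $T$ has $\SOP_1$, $\kappa$ is regular and $|T|\leq\lambda<2^\kappa$. Then $\univ(T,\lambda)\geq2^\kappa$, and in particular $T$ has no universal model in $\lambda$, in each of the following cases.
\begin{enumerate}
\item $\lambda=\nu^{++}$ for a regular $\nu\geq\kappa^{++}$. This includes $\lambda=\kappa^{+n}$ for $4\leq n<\omega$.
\item $\lambda=\nu^+$ for a regular $\nu\geq\kappa^{++}$ such that $\square_\nu$ holds.
\item $\lambda\geq\kappa^{+4}$ is regular or singular, and $\cf([\lambda]^{\kappa^{+4}})<2^\kappa$.
\item $\lambda\geq\kappa^{+4}$ is regular and $0^\sharp$ does not exist.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $\theta=\lambda$ for (1) and (2), and with $\nu=\kappa^{++}$ and $\theta=\kappa^{+4}$ for (3). Case (4) follows from (3) by Observation \ref{cover}.
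\end{proof}

\section{Chains in $\NSOP_1$ theories}\label{sec:nsop1}

We now show that the lower bound on $\ch(R,\lambda)$ cannot be proved for any formula of an $\NSOP_1$ theory. The following proposition is due to Mutchnik \cite{Mu2}, who derived it from the theory of Kim-independence. We give a direct argument from $\NSOP_3$. It exchanges two adjacent terms of an indiscernible sequence, as in Shelah's proof that an unstable theory has the independence property or the strict order property.

\begin{prop}\label{tournaments}
Suppose $T$ is $\NSOP_1$ and $R(x,y)$ has an infinite chain. Then for every finite tournament $H$ there are tuples $(b_v)_{v\in H}$ such that $R(b_u,b_v)$ holds whenever $u\to v$.
\end{prop}

\begin{proof}
Call $H$ \emph{unavoidable} if the conclusion holds for $H$ and every formula with an infinite chain. Transitive tournaments are unavoidable. So it is enough to show that if $H$ is unavoidable, then so is the tournament $H'$ obtained by reversing one edge $u\to v$.

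Let $R$ have an infinite chain. By Ramsey's theorem and compactness it has an indiscernible chain indexed by $\omega\times\mathbb Q$, ordered lexicographically. Divide this into $\omega$ blocks of type $\mathbb Q$, and let $p$ be the common type of the increasing pairs of blocks. Every formula in $p$, with dummy variables added if necessary, has an infinite chain. Since $H$ is unavoidable, compactness gives blocks $(B_w)_{w\in H}$ with $(B_w,B_{w'})\models p$ whenever $w\to w'$. In particular $B_u$ followed by $B_v$ is an indiscernible $R$-chain.

Let $d$ consist of one term from each $B_w$ with $w\neq u,v$. Let $\varphi(z,x)$ be the conjunction of the instances of $R$ corresponding to the edges of $H\setminus\{v\}$, with $x$ in the place of $u$ and $z$ in the remaining places. Let $\psi(z,x)$ be the analogous formula for $H\setminus\{u\}$, with $x$ in the place of $v$. Then $\varphi(d,c)$ holds for all terms $c$ of $B_u$, and $\psi(d,c)$ for all terms $c$ of $B_v$.

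Let $(c_n)_{n<\omega}$ be an increasing subsequence of $B_u$. For each $m$, it has the same type as an increasing sequence of $m$ terms of $B_u$ followed by $\omega$ terms of $B_v$. So there is $d_m$ with $\varphi(d_m,c_n)$ for $n<m$ and $\psi(d_m,c_n)$ for $n\geq m$. Then $(d_n,c_n)_{n<\omega}$ is a chain for
\[
Q(z,x;z',x')\ :=\ R(x,x')\wedge\varphi(z',x)\wedge\psi(z,x').
\]
By Fact \ref{equiv}, $Q$ has a directed triangle $(z_0,x_0)$, $(z_1,x_1)$, $(z_2,x_2)$. Its three edges give, in turn, $\varphi(z_1,x_0)$, $\psi(z_1,x_2)$ and $R(x_2,x_0)$. Thus $z_1$, together with $x_0$ for $u$ and $x_2$ for $v$, realizes $H'$.
\end{proof}

A graph of size $\lambda$ is \emph{universal} if every graph of size $\lambda$ embeds in it as an induced subgraph.

\begin{lem}\label{graph}
Suppose $T$ is $\NSOP_1$, $\lambda\geq|T|$ is infinite, and there is a universal graph of size $\lambda$. Then $\ch(R,\lambda)=1$ for every formula $R$ with an infinite chain.
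\end{lem}

\begin{proof}
Let $(G,\sim)$ be a universal graph of size $\lambda$. On $G\times G$ put $(a,a')\to(b,b')$ if $a\sim b'$ and $b\not\sim a'$. This relation has no loops or $2$-cycles, so it extends to a tournament. By Proposition \ref{tournaments} and compactness, there is a homomorphism from $(G\times G,\to)$ to the digraph defined by $R$ in some model $M$ of size $\lambda$.

Given a linear order $I$ of size at most $\lambda$, consider the bipartite graph on $I\times\{0,1\}$ in which $(s,0)\sim(t,1)$ if and only if $s<t$. If $g$ embeds it in $G$ as an induced subgraph, then $s\mapsto(g(s,0),g(s,1))$ is a chain of type $I$ in $G\times G$. Its image is an $R$-chain of type $I$ in $M$.
\end{proof}

The hypothesis of the lemma is compatible with that of Theorem \ref{main}, by the following instance of a theorem of Shelah.

\begin{fact}\cite{Sh90}\label{consistent}
It is consistent relative to ZFC that $\aleph_4<2^{\aleph_0}$ and there is a universal graph of size $\aleph_4$.
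\end{fact}

\begin{thm}
Assume that $\aleph_4<2^{\aleph_0}$ and that there is a universal graph of size $\aleph_4$. For a countable complete theory $T$ with infinite models, the following are equivalent.
\begin{enumerate}
\item $T$ is $\NSOP_1$.
\item $\ch(R,\aleph_4)=1$ for every formula $R$ with an infinite chain.
\item $\ch(R,\aleph_4)<2^{\aleph_0}$ for every formula $R$ with an infinite chain.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2) is Lemma \ref{graph}, and (2)$\implies$(3) is trivial. (3)$\implies$(1) is Theorem \ref{main} with $\kappa=\aleph_0$, $\nu=\aleph_2$ and $\theta=\lambda=\aleph_4$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Theories with $\SOP_3$ but not $\SOP_4$}

The theory of a Fra\"iss\'e limit with free amalgamation in a finite relational language is $\NSOP_4$, and it has $\SOP_3$ unless it is simple \cite{Con}. So Corollary \ref{cases} applies to all the non-simple ones, although none of them falls under the theorem of \cite{Sh96}. The same is true of the generic $c$-nilpotent groups of prime exponent $p>c\geq3$, which have $\SOP_3$ and are $\NSOP_4$ \cite{dEMRS}.

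\subsection{Weaker notions of embedding}

The proof of Theorem \ref{main} uses only that the maps under consideration preserve $R$. When $R$ is positive and quantifier-free, it therefore applies to homomorphisms.

For instance, fix $n\geq3$ and consider $K_n$-free graphs. Define $R$ on tuples $(a_0,a_1,a_2,\bar k)$, with $\bar k$ of length $n-3$, as follows. The relation $R(\bar a\bar k,\bar b\bar k')$ holds if $\bar k=\bar k'$ is a clique, each of its vertices is adjacent to each $a_i$, and $a_i$ is adjacent to $b_{i+1}$ for all $i\in\mathbb Z/3\mathbb Z$. A directed triangle $\bar a\bar k$, $\bar b\bar k$, $\bar c\bar k$ would give the $n$-clique $a_0b_1c_2\bar k$, so $R$ is triangle-free in any $K_n$-free graph.

For a linear order $I$, take the graph on $I\times\mathbb Z/3\mathbb Z$ with an edge between $(s,i)$ and $(t,i+1)$ whenever $s<t$. It has no triangles, so its join with $K_{n-3}$ is $K_n$-free, and this join contains an $R$-chain of type $I$. Hence, for $\kappa$ and $\lambda$ as in Corollary \ref{cases} and any family of fewer than $2^\kappa$ many $K_n$-free graphs of size $\lambda$, there is a $K_n$-free graph of size $\lambda$ with no homomorphism to any member of the family.

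\end{document}
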